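\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title[Gauss curvature flow with free boundary]{Flow by powers of the Gauss curvature with free boundary in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strictly convex hypersurfaces which move by a power $\alpha$ of the Gauss curvature inside an arbitrary smooth, bounded, uniformly convex domain of $\R^{n+1}$ and meet its boundary orthogonally. For $n=2$ and $\alpha>\frac12$, in particular for the Gauss curvature flow, every such surface contracts to a boundary point in finite time and converges after rescaling to a hemisphere. For all $n\ge2$, if the initial principal curvatures exceed a constant depending only on the domain and $\alpha$, we prove the contraction for $\alpha>0$ and the convergence for $\alpha>\frac1{n+2}$. Among bounded domains, such results were known only for the ball.
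\end{abstract}
\maketitle

\section{Introduction}
Many curvature flows make convex hypersurfaces round, and one would like to know how much this depends on the symmetry of the surrounding space. A basic example is the flow of closed convex hypersurfaces in $\R^{n+1}$ by
\begin{equation}\label{closed}
\partial_tX=-K^\alpha\nu,\qquad\alpha>0,
\end{equation}
where $K$ is the Gauss curvature and $\nu$ is the outer unit normal.

Firey \cite{F} proposed the case $\alpha=1$ to describe the wearing of stones. Contraction to a point is due to Tso \cite{T} and Chow \cite{C}. Andrews \cite{A} showed that the point is round when $n=2$ and $\alpha=1$. In every dimension, Guan--Ni \cite{GN} ($\alpha=1$) and Andrews--Guan--Ni \cite{AGN} ($\alpha>\frac1{n+2}$) used an entropy to prove convergence to a soliton, and Brendle--Choi--Daskalopoulos \cite{BCD} proved that the soliton is a sphere. Chen--Huang \cite{CH} carried these theorems over to the sphere and to hyperbolic space.

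In the free boundary problem the hypersurface meets a fixed barrier orthogonally. For the mean curvature flow, Stahl \cite{S2} proved convergence to a hemisphere when the barrier is a plane or a sphere. Hirsch--Li \cite{HL} treated general convex barriers for $n=2$, assuming that the initial curvatures are large in terms of the barrier. For the Gauss curvature, Schn\"urer--Smoczyk \cite{SS} studied Neumann problems for graphs, and Mei--Wang--Weng \cite{MWW} studied a capillary flow in a half-space. The closest work to ours is that of Luo--Wei--Zhou \cite{LWZ}. They proved that in the unit ball the free boundary version of \eqref{closed} contracts every strictly convex hypersurface to a point, with a hemisphere as limiting shape if $\alpha>\frac1{n+2}$.

This leaves the question of a barrier which is not umbilic. The conormal is then not a principal direction, the boundary maximum principle which preserves convexity in \cite{LWZ} is lost, and no conformal map flattens the barrier. We know of no earlier convergence result for \eqref{closed} in this setting.

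Let $\cD\subset\R^{n+1}$, $n\ge2$, be a bounded domain whose boundary $S$ is smooth and has positive definite second fundamental form $k$ with respect to the outer normal $N$. A \emph{convex cap} is a smooth compact embedded $n$-disc $\Sigma\subset\overline{\cD}$, with $\Sigma\cap S=\partial\Sigma$, which has positive principal curvatures, meets $S$ orthogonally, and bounds a convex body $\Omega$ together with a part of $S$. We consider convex caps $\Sigma_t=X(M,t)$ with
\begin{equation}\label{flow}
\left\{\begin{aligned}
&\partial_tX=-K^\alpha\nu&&\text{on }M,\\
&X\in S,\quad\ip\nu N=0&&\text{on }\partial M .
\end{aligned}\right.
\end{equation}
We say that the solution \emph{contracts to a round half-point} if its maximal time $T$ is finite, $\Sigma_t$ shrinks to a point $o\in S$ as $t\to T$, and
\[
\big((n\alpha+1)(T-t)\big)^{-\frac1{n\alpha+1}}(\Sigma_t-o)
\]
converges in $C^\infty$, up to the boundary, to $\{|x|=1,\ \ip x{N(o)}\le0\}$. Our main results are the following.

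\begin{theorem}\label{thmA}
Let $n=2$ and $\alpha>\frac12$. For every $\cD$ and every convex cap $\Sigma_0$, the solution of \eqref{flow} contracts to a round half-point.
\end{theorem}

\begin{theorem}\label{thmB}
Let $n\ge2$ and $\alpha>0$. There is a constant $\Lambda=\Lambda(\cD,\alpha)$ with the following property. If the principal curvatures of a convex cap $\Sigma_0$ are at least $\Lambda$, then the solution of \eqref{flow} shrinks to a point of $S$ in finite time. If $\alpha>\frac1{n+2}$, it contracts to a round half-point.
\end{theorem}

Theorem \ref{thmA} settles the free boundary form of Firey's problem in all such domains of $\R^3$. In contrast with \cite{HL}, it asks for no relation between the initial surface and the barrier. Theorem \ref{thmB} has the same ranges of $\alpha$ as \cite{CH,LWZ}. We do not know whether its curvature assumption can be dropped for a general barrier when $n\ge3$ or $\alpha\le\frac12$.

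Our approach comes from Chen--Huang \cite{CH}. They view their flow near the extinction point as a perturbation of \eqref{closed}, show that the error decays like a power of the volume, and add a correction term to the entropy of \cite{GN,AGN} to make it monotone. (They attribute the correction term to joint work with Guan. It is also used in \cite{LWZ}.) Both \cite{CH} and \cite{LWZ} first change coordinates. We keep the Euclidean coordinates and put the perturbation into the domain of integration: the Gauss image of a small cap differs from a hemisphere by a thin band.

The main point is Lemma \ref{step}. It bounds the growth of the entropy by the relative weight of this band, and it uses no curvature estimate. This matters in Theorem \ref{thmA}, where we have no uniform lower bound for the principal curvatures until the shape is under control. The second ingredient is a curvature estimate which stays uniform as the barrier is dilated to a plane. It follows the scheme of Lions--Trudinger--Urbas \cite{LTU} and uses Edelen's perturbation of the second fundamental form \cite{E,HL}.

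Section 2 collects the evolution equations and boundary identities. Section 3 contains the curvature estimates and the contraction to a point. In Section 4 we construct the monotone quantity and estimate the rescaled flow. Section 5 identifies the limit.

\section{Preliminaries}
We write $F=K^\alpha$. The second fundamental form of $\Sigma_t$ is $h$, its inverse is $b$, its trace is $H$, and its eigenvalues are $\kappa_1\le\dots\le\kappa_n$. The body $\Omega_t$ has volume $V(t)$, diameter $r(t)$ and inradius $\rho(t)$. Its support function about $z$ is $u_z(\omega,t)=\max_{x\in\Omega_t}\ip{x-z}\omega$, and on $\Sigma_t$ we write $u_z=\ip{X-z}\nu$. Unless we say otherwise, positive constants $c,C$ depend only on $\cD$ and $\alpha$, while $c',C'$ may also depend on the solution.

Short time existence and uniqueness follow by writing \eqref{flow} as a scalar Neumann problem, see \cite[Section 2]{S1} and \cite[Section 1.1]{LWZ}. The solution is smooth for $t>0$ and its curvature is continuous at $t=0$. After restarting at a small positive time, we may assume that it is smooth on $[0,T)$.

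A smooth solution with $h>0$ remains a convex cap. Indeed, suppose this holds for $t<t_1$. The convex set $\bigcap_{t<t_1}\Omega_t$ contains $X(M,t_1)$ and is supported by its tangent planes, so it has an interior point $z$. Radial projection from $z$ is an immersion of $M$ at time $t_1$ and is injective before. Two sheets through one point at time $t_1$ would have overlapping projections, since at the boundary they share the conormal $N$. This is impossible. An interior point cannot reach $S$, because there $\nu=N$ and the point would arrive from outside $\cD$. So $X(\cdot,t)$ is a proper embedding for $t$ near $t_1$. The enclosed region is connected and locally convex, hence convex.

Fix a smooth uniformly convex function $\sigma$ on $\overline{\cD}$ with $\sigma=0$ and $D\sigma=N$ on $S$. We shall also work in the dilated domains $\ep^{-1}\cD$, $0<\ep\le1$. There we keep the letters $S,N,k$ and replace $\sigma(x)$ by $\ep^{-1}\sigma(\ep x)$, so that
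\begin{equation}\label{sigma}
c\ep I\le D^2\sigma\le C\ep I,\qquad|D^m\sigma|\le C_m\ep^{m-1}\ \ (m\ge0),\qquad-\sigma\ge c\operatorname{dist}(\cdot,S).
\end{equation}
For $\xi,\eta$ tangent to $S$ we have $D^2\sigma(\xi,\eta)=k(\xi,\eta)$ and $D^2\sigma(\xi,N)=0$.

Let $\cL=\partial_t-\alpha Fb^{ij}\nabla_i\nabla_j$. We compute in orthonormal frames with $\partial_te_i=-(\nabla_iF)\nu$, and $|\cdot|_b$ is the norm in which all indices are contracted with $b$. For a function $\psi$ on the ambient space and a tangent vector $\xi$, the standard evolution equations are (see \cite[Section 2]{LWZ})
\begin{gather}
\cL F=\alpha F^2H,\qquad\cL\nu=\alpha FH\nu,\qquad\cL u_z=\alpha FHu_z-(n\alpha+1)F,\label{ev1}\\
\cL\psi=(n\alpha-1)F\ip{D\psi}\nu-\alpha Fb^{ij}D^2\psi(e_i,e_j),\label{ev2}\\
(\cL h)(\xi,\xi)=F\big(\alpha Hh(\xi,\xi)+(1-n\alpha)|h\xi|^2-\alpha|\nabla_\xi h|_b^2+(\nabla_\xi\log F)^2\big).\label{ev3}
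\end{gather}
We often use $\cL\log f=\cL f/f+\alpha F|\nabla\log f|_b^2$ and $b\nabla u_z=(X-z)^\top$. When the maximum principle is applied to an eigenvalue, the eigenvector is extended by radial parallel transport and is kept constant in time in the frame. On $\partial\Sigma_t$ we take $e_n=N$, the outer conormal.

\begin{lemma}\label{bdry}
On $\partial\Sigma_t$, for $i,j<n$ and $z$ in the closure of the domain,
\begin{gather}
h_{in}=-k(e_i,\nu),\qquad\nabla_nF=k(\nu,\nu)F,\qquad\nabla_nu_z\ge-C\ep|X-z|,\label{b1}\\
\nabla_nh_{ij}=k_{ij}h_{nn}+k(\nu,\nu)h_{ij}-\sum_{l<n}(h_{il}k_{lj}+h_{jl}k_{li})-(\nabla^Sk)(e_i,e_j,\nu).\label{b2}
\end{gather}
\end{lemma}
\begin{proof}
The two identities in \eqref{b1} come from differentiating $\ip\nu N=0$ along $\partial\Sigma_t$ and in time, with $\partial_t\nu=\nabla F$. The inequality holds because $\nabla_nu_z=h_{nn}\ip{X-z}N+\sum_{i<n}h_{in}\ip{X-z}{e_i}$ and $\ip{X-z}N\ge0$. For \eqref{b2}, take a frame which is parallel on $\partial\Sigma_t$ at the given point, so that $D_{e_i}e_j=-k_{ij}N-h_{ij}\nu$. Differentiating $h_{jn}=-k(e_j,\nu)$ along $e_i$ gives
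\[
\nabla_ih_{jn}-k_{ij}h_{nn}+\sum_{l<n}h_{jl}k_{li}=-(\nabla^Sk)(e_i,e_j,\nu)+h_{ij}k(\nu,\nu)-\sum_{l<n}h_{il}k_{lj}.
\]
Now use the Codazzi equation.
\end{proof}

Following \cite{E}, we remove the mixed terms $h_{in}$ by setting
\[
\tilde h=h+P,\qquad P(\xi,\eta)=D^2\sigma(\nu,\xi)\ip{D\sigma}\eta+D^2\sigma(\nu,\eta)\ip{D\sigma}\xi .
\]

\begin{lemma}\label{pert}
For unit vectors $\xi$ tangent to $\Sigma_t$,
\[
|P|\le C\ep,\qquad|\nabla_\xi P|\le C\ep(1+|h\xi|),\qquad|\cL P|\le C\ep F(H+\tr b).
\]
On $\partial\Sigma_t$, for $i,j<n$, we have $\tilde h_{in}=0$, $\tilde h_{ij}=h_{ij}$, $\tilde h_{nn}=h_{nn}$ and $\nabla_nP_{ii}=0$.
\end{lemma}
\begin{proof}
$P_{ij}$ is a smooth function of $(X,\nu,e_i,e_j)$ whose derivatives of order at most two are $O(\ep)$. In a frame which is radially parallel at the point, the derivative of these arguments along $\xi$ is $O(1+|h\xi|)$. Also $\cL X=(n\alpha-1)F\nu$, $\cL\nu=\alpha FH\nu$ and $\cL e_i=\alpha Fhe_i$. The estimates follow from the chain rule and $1+\sum_l(1+\kappa_l)^2/\kappa_l\le C(H+\tr b)$. The boundary values follow from \eqref{b1}. Finally, at a boundary point $\ip{D\sigma}{e_i}$ vanishes for $i<n$, and so does its conormal derivative $D^2\sigma(N,e_i)-h_{in}\ip{D\sigma}\nu$.
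\end{proof}

Let $G_t=\nu(\Sigma_t)\subset\Sp$ be the Gauss image. An outer normal of $\Omega_t$ at $x\in S$ is a nonnegative combination of $N(x)$ and, if $x\in\partial\Sigma_t$, of $\nu(x)$. Therefore
\begin{equation}\label{notG}
\omega\notin G_t\ \Longrightarrow\ \text{every support point $x$ in direction $\omega$ lies on $S$, and }\ip\omega{N(x)}\ge0 .
\end{equation}
The support function is non-increasing in $t$ on all of $\Sp$, and $\partial_tu_z=-F$ in the interior of $G_t$. For $z\in\Omega_t$ define
\[
f=\frac F{u_z},\qquad dm=\frac{u_z}K\,d\omega\quad\text{on }G_t,\qquad p=1-\frac1\alpha .
\]
Then
\begin{equation}\label{dm}
\int dm\le(n+1)V,\qquad\int f\,dm=-V',\qquad f^{1/\alpha}dm=u_z^p\,d\omega .
\end{equation}
The inequality is the divergence theorem together with $\ip{x-z}{N(x)}\ge0$ on $S$. The function $W(t)=\int_{\Sp}u_z\,d\omega$ is non-increasing and independent of $z$. By H\"older's inequality, for $U\subset G_t$ and almost every $t$,
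\begin{equation}\label{W}
-W'\ge\int_{G_t}F\,d\omega\ge|U|^{1+\alpha}\Big(\int_UK^{-1}d\omega\Big)^{-\alpha}.
\end{equation}

\section{Convergence to a point}
We refer to the hypotheses of Theorems \ref{thmA} and \ref{thmB} as cases (A) and (B).

\begin{theorem}\label{point}
In case {\rm(A)}, and in case {\rm(B)} with $\Lambda$ large, $T<\infty$ and $\Omega_t$ shrinks to a point of $S$.
\end{theorem}

Since $\nabla_nF>0$, the minimum of $F$ is attained in the interior. By \eqref{ev1} and $H\ge nK^{1/n}$, it increases and would blow up in finite time. Hence
\begin{equation}\label{Fmin}
F\ge\min_{\Sigma_0}F>0,\qquad T<\infty .
\end{equation}

\begin{lemma}\label{convex}
In case {\rm(B)} with $\Lambda$ large, $\kappa_1\ge c\Lambda$ on $[0,T)$.
\end{lemma}
\begin{proof}
Here $\ep=1$. Let $\lambda=\kappa_1+O(1)$ be the least eigenvalue of $\tilde h$. We find constants $A$ and $\Lambda_1$ such that $Z=e^{-A\sigma}/\lambda$ has no new maximum while $\lambda\ge\Lambda_1$ everywhere. Since $\sigma$ is bounded, the lemma then follows by continuity. At a new maximum let $\xi$ be a unit eigenvector for $\lambda$. Put $\tilde b=\tilde h^{-1}$ and replace $1/\lambda$ by $\tilde b(\xi,\xi)$.

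Suppose the point is on the boundary. By Lemma \ref{pert} we may take $\xi=e_1$ or $\xi=e_n$, with $h_{ij}=\lambda_i\delta_{ij}$ for $i,j<n$ and $\lambda_i\ge\lambda$. If $\xi=e_1$, then \eqref{b2} and $k_{11}h_{nn}>0$ give $\nabla_n\tilde h_{11}\ge-C\lambda$. If $\xi=e_n$, then $h_{nn}=\lambda$ and the tangential derivatives of $Z$ vanish. So $\nabla_nh_{in}=\nabla_ih_{nn}=-\nabla_iP_{nn}=O(\lambda_i)$. Also $\nabla_nh_{ij}=O(\lambda_i+\lambda_j)$ by \eqref{b2}, and
\[
\frac1\lambda\le b^{nn}\le\frac2\lambda,\qquad b^{in}=-\frac{b^{nn}h_{in}}{\lambda_i},\qquad b^{ij}=\frac{\delta_{ij}}{\lambda_i}+\frac{b^{nn}h_{in}h_{jn}}{\lambda_i\lambda_j}.
\]
Inserting these in $\alpha\tr(b\nabla_nh)=k(\nu,\nu)$ gives $\nabla_nh_{nn}=O(\lambda)$. Hence $\nabla_n\tilde h_{nn}=O(\lambda)$. In both cases $\nabla_n\log Z\le C-A$. We fix $A>C$, which excludes the boundary.

At an interior point,
\[
-\lambda^2(\cL\tilde b)(\xi,\xi)=(\cL\tilde h)(\xi,\xi)+2\alpha Fb^{ij}\tilde b^{lm}\nabla_i\tilde h(e_l,\xi)\nabla_j\tilde h(e_m,\xi).
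\]
For $\Lambda_1$ large we have $\tilde b\ge\frac34b$ and $\tr b\le1$. By the Codazzi equation and $\frac32(x+y)^2\ge x^2-3y^2$, the last term is at least
\[
\alpha F|\nabla_\xi h|_b^2-3\alpha F|\nabla P(\cdot,\xi)|_b^2\ge\alpha F|\nabla_\xi h|_b^2-CFH .
\]
Moreover $h(\xi,\xi)\ge\kappa_1$, $|h\xi|\le\kappa_1+C$ and $H\ge n\kappa_1$. So \eqref{ev3} gives
\[
-\lambda^2(\cL\tilde b)(\xi,\xi)\ge FH\big(\min\{\alpha,\tfrac1n\}\kappa_1-C\big)\ge cFH\lambda .
\]
At the maximum, $\nabla\log\tilde b(\xi,\xi)=A\nabla\sigma$. Thus $\cL\log Z\le-cFH+CF<0$ if $\Lambda_1$ is large, a contradiction.
\end{proof}

The next estimates will be used at every scale. Consider a solution in $\ep^{-1}\cD$ on $[t_0,t_1)$ such that, for some $z$ and some $\Gamma\ge1$,
\begin{equation}\label{hyp}
\begin{gathered}
t_1-t_0\le\Gamma,\qquad B_{1/\Gamma}(z)\subset\Omega_t\subset B_\Gamma(z),\qquad F\ge1/\Gamma,\\
\text{and either }n=2\text{ or }\ep\tr b\le\Gamma .
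\end{gathered}
\end{equation}
Up to and including Proposition \ref{reg}, constants may depend on $\Gamma$ but not on $\ep$. Put $s=t-t_0$ and $v=u_z-\frac1{2\Gamma}$.

\begin{lemma}\label{tso}
Under \eqref{hyp}, $F\le C/s$.
\end{lemma}
\begin{proof}
As in \cite{LWZ}, we add a weight to Tso's quotient \cite{T}. Let $Z=sFv^{-1}e^{-A\ep\sigma}$. By \eqref{b1}, $\nabla_n\log Z\le(C-A)\ep<0$ for a fixed large $A$. At an interior maximum $\nabla\log F=\nabla\log v+A\ep\nabla\sigma$, so
\[
|\nabla\log F|_b^2-|\nabla\log v|_b^2\le C(1+\ep\tr b).
\]
With \eqref{ev1} and \eqref{ev2} we obtain
\[
0\le\cL\log Z\le\frac1s-cFH+CF(1+\ep\tr b).
\]
If $n=2$, then $\tr b=H/K$. So under either alternative in \eqref{hyp}, the last term is at most $\frac c2FH$ once $K$ is large. Hence $sF\le C$ at the maximum.
\end{proof}

\begin{lemma}\label{normal}
Under \eqref{hyp}, if $\alpha\ge\frac1{n+2}$, then $h_{nn}\le C/s$ on the boundary.
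\end{lemma}
\begin{proof}
The function $\zeta=\ip\nu{D\sigma}$ satisfies $\zeta=0$ and $\nabla_n\zeta=h_{nn}$ on the boundary. By \eqref{ev1} and \eqref{ev2},
\[
\cL\zeta=\alpha FH\zeta+O\big(F(1+\ep\tr b)\big).
\]
By \eqref{sigma}, $\sigma(z)\le-2\delta$ for some $\delta=\delta(\Gamma)>0$. Let $\Theta=s\zeta/v-A\sigma$, with $A$ so large that $\Theta>0$ where $\sigma\le-\delta$. Note that $\Theta\ge0$ for $s=0$ and $\Theta=0$ on the boundary.

Suppose $\Theta$ attains a new negative minimum. At that point $\zeta<0$, $\sigma>-\delta$ and $s\nabla(\zeta/v)=A\nabla\sigma$. Since $\zeta<0$ and $u_z>v$,
\[
\cL\frac\zeta v=\frac{\cL\zeta}v-\frac{\zeta\cL v}{v^2}+\frac{2\alpha F}vb\Big(\nabla\frac\zeta v,\nabla v\Big)
\ge-CF(1+\ep\tr b)+\frac{2\alpha AF}{sv}\,b(\nabla\sigma,\nabla v).
\]
The convexity of $\sigma$ gives
\[
b(\nabla\sigma,\nabla v)=\ip{D\sigma}{X-z}-u_z\zeta\ge\delta+v|\zeta|.
\]
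Also $-\cL\sigma\ge(n\alpha-1)F|\zeta|+c\ep F\tr b$. Therefore
\[
\cL\Theta\ge-C+(cA-C)F(1+\ep\tr b)+\big((n+2)\alpha-1\big)AF|\zeta| .
\]
This is positive for large $A$, because $F\ge1/\Gamma$. Hence $\Theta\ge0$. It follows that $\nabla_n\Theta\le0$ on the boundary, that is, $sh_{nn}\le Av$.
\end{proof}

\begin{lemma}\label{upper}
Assume \eqref{hyp}, $F\le\Gamma$, and $h_{nn}\le\Gamma$ on the boundary. Then $H\le C/s$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest eigenvalue of $\tilde h$, and consider a maximum of
\[
Z=s\lambda F^{-\beta}e^{\ep|X-z|^2/2}.
\]
We first choose $\beta$, and may then assume that $\lambda$ is as large as we wish at this point. Replace $\lambda$ by $\tilde h(\xi,\xi)$, where $\xi$ is a unit eigenvector.

At a boundary point $\xi$ is tangent to $\partial\Sigma_t$, because $\tilde h_{nn}\le\Gamma$. Lemmas \ref{bdry} and \ref{pert} give $\nabla_n\log Z\le C\ep-\beta k(\nu,\nu)$. This is negative for large $\beta$, since $k\ge c\ep$.

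At an interior point, the Cauchy--Schwarz inequality and the Codazzi equation give $|\nabla_\xi h|_b^2\ge|(\nabla h)(\xi,\xi)|_b^2/h(\xi,\xi)$. We have $h(\xi,\xi)=\lambda+O(1)$ and $(x-y)^2\ge(1-\lambda^{-1})x^2-\lambda y^2$. Hence
\[
|\nabla_\xi h|_b^2\ge\Big(1-\frac C\lambda\Big)\frac{|\nabla\lambda|_b^2}\lambda-C\ep^2(H+\tr b).
\]
Also $(\nabla_\xi\log F)^2\le2\lambda|\nabla\log F|_b^2$ and $\lambda/2\le H\le C\lambda$. So \eqref{ev3} yields
\[
\cL\log\lambda\le F\Big(C\lambda+\frac{C\ep}\lambda\tr b+2|\nabla\log F|_b^2+\frac C\lambda|\nabla\log\lambda|_b^2\Big).
\]
At the maximum, $\nabla\log\lambda=\beta\nabla\log F-\ep(X-z)^\top$. Adding the other terms of $\cL\log Z$, we get
\[
0\le\frac1{sF}+C\lambda-\alpha\beta H+\Big(2+\frac{C\beta^2}\lambda-\alpha\beta\Big)|\nabla\log F|_b^2+\ep\Big(\frac C\lambda-\alpha\Big)\tr b,
\]
where $C$ does not depend on $\beta$. For $\beta$ large and then $\lambda$ large, this gives $s\lambda\le C$.
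\end{proof}

\begin{proposition}\label{reg}
Assume \eqref{hyp}, and either $\alpha\ge\frac1{n+2}$ or $\tr b\le\Gamma$. For $\tau>0$ and $t\ge t_0+\tau$, we have $c\le\kappa_i\le C$ and $|\nabla^mh|\le C_m$ for all $m$, with constants depending also on $\tau$.
\end{proposition}
\begin{proof}
If $\tr b\le\Gamma$, the curvature bounds follow from Lemma \ref{tso}. Otherwise apply Lemmas \ref{tso}, \ref{normal} and \ref{upper} on successively smaller time intervals, and use $K\ge c$.

The rest is standard regularity theory, which we describe near the boundary. In Fermi coordinates of $S$, the cap is locally the graph of a function $g$ over a half-ball of fixed size. This function is bounded in $C^2$ and satisfies the homogeneous Neumann condition. By \eqref{ev1} and \eqref{b1}, $F$ solves a linear uniformly parabolic equation with bounded coefficients and a Robin condition. So $F$ is H\"older continuous up to the boundary, by the Krylov--Safonov estimate for oblique problems \cite{L}. At a fixed time, $g$ solves
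\[
\log\det(D^2g+B)=\varphi,
\]
with a Lipschitz matrix $B$ and a H\"older function $\varphi$. Concave uniformly elliptic equations with H\"older data admit $C^{2,\gamma}$ estimates in the interior and up to a Neumann boundary (\cite{MS,LZ}; for variable coefficients see \cite[Section 7]{BSR}). Since $g$ is Lipschitz in $t$, interpolation shows that $D^2g$ is H\"older in $t$ as well. The parabolic Schauder estimates \cite{L} give all higher derivatives.
\end{proof}

\begin{lemma}\label{thick}
In case {\rm(B)} with $\Lambda$ large, $\rho\ge cr^2$. If $\Omega_t$ shrinks to $o\in S$, then $r^2/\rho\le C/\Lambda$ for $t$ near $T$.
\end{lemma}
\begin{proof}
Take interior points $x,y$ of $\Omega_t$ with $\ell=|x-y|\ge r/2$, and consider the arcs
\[
\gamma_\xi(a)=(1-a)x+ay+a(1-a)\xi,\qquad0\le a\le1 .
\]
If $|\xi|\le c\min\{\ell,\Lambda\ell^2\}$, their curvature is at most $8|\xi|/\ell^2$, which is less than $\min\kappa_1$ by Lemma \ref{convex}. Such an arc cannot touch $\Sigma_t\cap\cD$ from inside. Deforming $\xi$ from $0$, we see that the arcs stay in $\Omega_t$ as long as they stay in $\cD$.

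They stay in $\cD$ if $|\xi|\le c\ell^2$, since $\sigma(\gamma_\xi(a))\le a(1-a)(C|\xi|-c\ell^2)$. The midpoints then fill a ball of radius $c\ell^2$. Near $o$ they also stay in $\cD$ if $\ip\xi{N(o)}\le-|\xi|/2$, since $\sigma$ decreases in such directions. This gives $\rho\ge c\min\{r,\Lambda r^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Let $\Omega_T=\bigcap_{t<T}\Omega_t$. This set meets $S$. If it had an interior point, then \eqref{Fmin}, Lemma \ref{convex} and Proposition \ref{reg} with $\ep=1$ would let us continue the flow past $T$. Hence $V\to0$. In case (B), Lemma \ref{thick} finishes the proof.

In case (A), suppose that $\Omega_T$ is not a point. We first find an open set of directions which lies in $G_t$ for all $t$ near $T$. Let $(x_*,q)\in\Omega_T\times\Sigma_0$ maximize $\ip{x-q}{\nu(q)}$. Note that $x_*\notin\Sigma_0$. The gradient in $q$ is $h(x_*-q)^\top$. If $q\in\partial\Sigma_0$, it equals $aN(q)$ with $a\ge0$. Then $\ip{x_*-q}{N(q)}=ab^{nn}\ge0$, which contradicts the strict convexity of $\cD$. So $q\in\cD$, and $x_*=q-d\omega_*$ with $\omega_*=\nu(q)$ and $d>0$.

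Any support point of $\Omega_T$ in direction $\omega_*$ is also a maximizer with the same $q$, so it equals $x_*$. If $x_*\in S$, then $\ip{\omega_*}{N(x_*)}<0$ because $q\in\cD$. By \eqref{notG} and compactness, some neighbourhood $U$ of $\omega_*$ lies in $G_t$ for all $t$ near $T$.

Take $z\in\Omega_T\setminus\{x_*\}$ and shrink $U$ so that $u_z\ge c'$ on $U$. Then $\int_UK^{-1}\le C'V$ by \eqref{dm}, and \eqref{W} gives
\[
-W'\ge J:=\int_{G_t}F\,d\omega\ge c'V^{-\alpha}.
\]
If $\alpha\ge1$, then $-V'=\int_{G_t}K^{\alpha-1}\le CJ^{1-1/\alpha}\le C'VJ$.

If $\frac12<\alpha<1$, use \eqref{dm} with the centroid $y$ of $\Omega_t$ in place of $z$. The function $u_y$ is at least $\frac1{n+2}$ times the width. So $u_y\ge c'|\ip\omega e|$, where $e$ is the direction of a segment in $\Omega_T$. As $p>-1$, H\"older's inequality gives
\[
-V'\le\Big(\int_{\Sp}u_y^p\Big)^\alpha\big((n+1)V\big)^{1-\alpha}\le C'V^{1-\alpha}\le C'VJ .
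\]
In both cases $-(\log V)'\le-C'W'$. Since $W$ is bounded, this contradicts $V\to0$.
\end{proof}

\section{The rescaled flow}
From now on $\alpha>\frac1{n+2}$, and we are in case (A) or (B). Place the extinction point at the origin. Put $e_0=-N(0)$, $\omega_0=\ip\omega{e_0}$ and $\Sp_+=\{\omega_0\ge0\}$. The rescaled flows
\[
\Sigma^\ep_s=\ep^{-1}\Sigma_{T+\ep^{n\alpha+1}s},\qquad s<0,
\]
solve \eqref{flow} in $\ep^{-1}\cD$.

For $t$ near $T$,
\begin{equation}\label{gauss}
\{\omega_0>C_*r(t)\}\subset G_t\subset\{\omega_0\ge-C_*r(t)\},\qquad C_*=C_*(\cD).
\end{equation}
Indeed $|N+e_0|\le C_*r$ on $\Omega_t\cap S$, so the first inclusion follows from \eqref{notG}. The Gauss map is open in the interior of $\Sigma_t$ and sends $\partial\Sigma_t$ into $\{|\omega_0|\le C_*r\}$. Hence $G_t\cap\{\omega_0<-C_*r\}$ is open and closed in this spherical cap. It omits $-e_0$, so it is empty.

\subsection{Entropy}
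For $A\subset\Sp$ and $u\ge0$ let
\[
E_A(u)=\frac1p\log\Big(\frac1{|A|}\int_Au^p\Big)\quad(\alpha\ne1),\qquad E_A(u)=\frac1{|A|}\int_A\log u\quad(\alpha=1).
\]
The functional $e^{E_A}$ is monotone, concave and homogeneous of degree one. We use two facts about a convex body $Q\subset\R^{n+1}$, from \cite[Lemma 2.5 and Proposition 2.7]{AGN}.
\begin{enumerate}
\item[(E1)] The function $z\mapsto E_{\Sp}(u_z)$ has exactly one maximum point in $Q$, and it is an interior point. (Concavity excludes a second maximum on $\partial Q$.)
\item[(E2)] The maximum is at least $\frac1{n+1}\log|Q|+c\log\frac{\operatorname{diam}Q}{\operatorname{inradius}Q}-C$.
\end{enumerate}
As in \cite{MWW,LWZ}, we use an entropy over the hemisphere:
\[
\cE(\Omega,z)=E_{\Sp_+}(u_z)-\frac{\log|\Omega|}{n+1},\qquad\cE(\Omega)=\sup_{z\in\Omega}\cE(\Omega,z).
\]
It is invariant under dilations. The width $w(\omega)=u_z(\omega)+u_z(-\omega)$ of $\Omega$ is even and is the support function of $\Omega-\Omega$. Taking $z$ to be the centroid, so that $u_z\ge w/(n+2)$, and applying (E1) and (E2) to $\Omega-\Omega$, we get
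\begin{equation}\label{ecc}
\cE(\Omega_t)\ge c\log\frac{r(t)}{\rho(t)}-C .
\end{equation}

\subsection{Monotonicity inequality}
For large $j$ define $t_j$ by $V(t_j)=2^{-j}$. Write $\Omega_j,r_j,\rho_j,w_j$ for the body and its diameter, inradius and width at time $t_j$. Let
\[
B_j=\{|\omega_0|\le C_*r_j\},\qquad\vartheta_j=r_j+\frac{\int_{B_j}w_j^p}{\int_{\Sp}w_j^p}.
\]

\begin{lemma}\label{band}
We have $\vartheta_j\le Cr_j^2/\rho_j$. If $\alpha>\frac12$, then also $\vartheta_j\le Cr_j^c$.
\end{lemma}
\begin{proof}
The width extends to a norm with $2\rho_j\le w_j\le r_j$ on $\Sp$. For a unit vector $\omega'\perp e_0$ and $|a|\le\rho_j/r_j$, it follows that
\[
|w_j(\omega'+ae_0)-w_j(\omega')|\le\rho_j\le\tfrac12w_j(\omega').
\]
So $w_j^p$ changes by a bounded factor along each meridian in a belt of width $\rho_j/r_j$ about the equator. This gives the first bound, which is trivial if $B_j$ is not contained in that belt.

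If $e$ is the direction of a diameter, then $|\ip\omega e|\le w_j/r_j\le1$. For $p>-1$, the function $(w_j/r_j)^p$ is therefore bounded in $L^q(\Sp)$ for some $q>1$, and its integral is bounded below. H\"older's inequality gives the second bound.
\end{proof}

\begin{lemma}\label{step}
Let $\gamma=\frac1{2|p|+4}$. Suppose that $j$ is large and $\eta:=\vartheta_j^\gamma\le\frac12$. For every $z\in\Omega_{j+1}$ there is $z'\in\Omega_{j+1}$ with
\[
|z'-z|\le\eta r_j,\qquad\cE(\Omega_{j+1},z)\le\cE(\Omega_j,z')+C\eta .
\]
\end{lemma}
\begin{proof}
Let $y$ be the centroid of $\Omega_{j+1}$, let $z'=(1-\eta)z+\eta y$, and write $u=u_{z'}$. Since $u\ge(1-\eta)u_z$ at time $t_{j+1}$,
\begin{equation}\label{shift}
\cE(\Omega_{j+1},z)\le\cE(\Omega_{j+1},z')+2\eta .
\end{equation}
By John's theorem, after an affine map $\Omega_{j+1}$ contains the unit ball and has bounded volume. The same then holds for $\Omega_j$, which therefore has bounded diameter. Hence $w_j\le Cw_{j+1}$. As $u\ge\eta w_{j+1}/(n+2)$, for $t\in[t_j,t_{j+1}]$ we obtain
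\begin{equation}\label{deep}
c\eta w_j\le u\le w_j,\qquad\int_{B_j}u^p\le C\eta^{-|p|}\vartheta_j\int_{\Sp_+}u^p\le C\eta\int_{\Sp_+}u^p .
\end{equation}

Let $A=\Sp_+\cup B_j$. By \eqref{gauss}, $A\setminus B_j\subset G_t\subset A$ on this time interval. The function $E_A(u)$ is non-increasing in $t$. Discarding the part of its derivative which comes from $A\setminus G_t$, and using \eqref{dm}, we have for almost every $t$
\begin{equation}\label{key}
\frac d{dt}E_A(u)\le-\frac{\int f^{1+1/\alpha}dm}{\int_Au^p}
\le-\frac{\int f\,dm}{\int dm}\cdot\frac{\int_{G_t}u^p}{\int_Au^p}
\le(1-C\eta)\frac{V'}{(n+1)V}.
\end{equation}
The middle step is Chebyshev's inequality $\int f^{1+1/\alpha}dm\int dm\ge\int f\,dm\int f^{1/\alpha}dm$. So $E_A(u)-\frac1{n+1}\log V$ increases by at most $C\eta$ between $t_j$ and $t_{j+1}$.

It remains to show that $|E_A(u)-E_{\Sp_+}(u)|\le C\eta$. For $p\ne0$ this follows from \eqref{deep} and $|B_j|\le Cr_j$. For $p=0$, \eqref{deep} and $w_j\ge r_j|\ip\omega e|$ give $\|\log(u/r_j)\|_{L^2}\le C/\eta$. The difference is then at most $Cr_j^{1/2}/\eta\le C\eta$. Together with \eqref{shift}, this proves the lemma.
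\end{proof}

\begin{theorem}\label{mono}
Assume case {\rm(A)}, or case {\rm(B)} with $\Lambda=\Lambda(\cD,\alpha)$ large. Then $\sum_j\vartheta_j^\gamma<\infty$, and for suitable $c,C'$ the sequence
\[
\cE(\Omega_j)+C'V(t_j)^c
\]
is eventually non-increasing. It has a finite limit $\cE_\infty$, and $r(t)\le C'\rho(t)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{band} and \ref{thick}, $\vartheta_j\to0$ in case (A), and $\limsup\vartheta_j\le C/\Lambda$ in case (B). Lemma \ref{step} gives
\begin{equation}\label{almost}
\cE(\Omega_{j+1})\le\cE(\Omega_j)+C\vartheta_j^\gamma .
\end{equation}
Given $\delta>0$, we may thus choose $\Lambda=\Lambda(\cD,\alpha,\delta)$ so that \eqref{ecc} and \eqref{almost} imply $r_j/\rho_j\le C'2^{\delta j}$. Take $\delta=\frac1{4(n+1)}$. Since $\rho_j\le C2^{-j/(n+1)}$, Lemma \ref{band} now gives
\[
\vartheta_j\le C(r_j/\rho_j)^2\rho_j\le C'2^{-j/(2n+2)}.
\]
So the errors in \eqref{almost} are bounded by a geometric sequence, which proves the first two claims. By \eqref{ecc}, the limit is finite and $r_j/\rho_j$ is bounded. Then $r_j$ and $\rho_j$ are both comparable to $2^{-j/(n+1)}$, and the bound for other times follows by inclusion.
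\end{proof}

\subsection{$C^0$ estimates}
\begin{lemma}\label{time}
For $t$ near $T$, both $r(t)$ and $\rho(t)$ are comparable to $(T-t)^{\frac1{n\alpha+1}}$.
\end{lemma}
\begin{proof}
A sphere in the interior of $\Omega_t$ which moves by \eqref{closed} stays in $\cD$, and hence stays inside the evolving body. So $\rho^{n\alpha+1}\le(n\alpha+1)(T-t)$. By \eqref{W} with $U=G_t$ and \eqref{gauss}, $-W'\ge cr^{-n\alpha}$. Since $r$ decreases and $0\le W\le Cr$, we get $T-t\le Cr^{n\alpha+1}$. Now use $r\le C'\rho$.
\end{proof}

The next theorem shows that the extinction point stays away from the rescaled caps. As in \cite{GN,AGN}, the reason is that it almost maximizes the entropy.

\begin{theorem}\label{C0}
For $t$ near $T$, we have $\ip X\nu\ge c'r(t)$ on $\Sigma_t$. Moreover $\cE(\Omega_j,0)\to\cE_\infty$.
\end{theorem}
\begin{proof}
Start from a point $z\in\Omega_{2j}$ with $\cE(\Omega_{2j},z)\ge\cE(\Omega_{2j})-1/j$, and apply Lemma \ref{step} $j$ times. We obtain $y_j\in\Omega_j$ with
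\[
|y_j|\le r_{2j}+r_j\sum_{i\ge j}\vartheta_i^\gamma=o(r_j),\qquad\cE(\Omega_j,y_j)\to\cE_\infty .
\]
Let $Q$ be any Hausdorff limit of a subsequence of $\Omega_j/r_j$. It is a convex body which contains $0$ and lies on one side of $\Pi=e_0^\perp$. By \eqref{gauss} and \eqref{notG}, $Q$ and $Q\cap\Pi$ have the same support function for $\omega_0<0$, and hence for $\omega_0=0$. So the orthogonal projection of $Q$ to $\Pi$ is $Q\cap\Pi$.

Let $\widehat Q$ be the convex hull of $Q$ and its mirror image in $\Pi$. For $z\in\Pi$, its support function about $z$ is the even extension of that of $Q$ from $\Sp_+$. By symmetry, the maximum point $z_e$ of $\widehat Q$ in (E1) lies in $\widehat Q\cap\Pi=Q\cap\Pi$. The functional $E_{\Sp_+}$ is upper semicontinuous under uniform convergence, and it is continuous at positive functions. Therefore
\[
\cE(Q,0)\ge\lim\cE(\Omega_j,y_j)=\lim\cE(\Omega_j)\ge\cE(Q,z_e).
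\]
By (E1), $z_e=0$. Thus $0$ is an interior point of $\widehat Q$, and the support function of $Q$ is positive on a neighbourhood of $\Sp_+$.

Since $Q$ was an arbitrary limit, $u_0(\cdot,t_j)\ge c'r_j$ on a fixed neighbourhood of $\Sp_+$ for large $j$. Both claims follow, using \eqref{gauss} and $\Omega_j\subset\Omega_t$ for $t\in[t_{j-1},t_j]$.
\end{proof}

\subsection{$C^2$ estimates}
\begin{lemma}\label{lower}
For $t$ near $T$, $F\ge c'(T-t)^{-\frac{n\alpha}{n\alpha+1}}$.
\end{lemma}
\begin{proof}
We adapt the argument of \cite[Theorem 5.2]{AGN}. Put $l=n\alpha+1$, $u=\ip X\nu$ and
\[
Z=\log F+l\log u-A\ip X{e_0}-\tfrac1l\log(T-t).
\]
By \eqref{b1} and Theorem \ref{C0}, $\nabla_nZ\ge A/2-C'>0$ for a fixed large $A$. At a new interior minimum, \eqref{ev1} and \eqref{ev2} give
\[
0\ge\cL Z\ge-\frac{l^2F}u-C'F+\frac1{l(T-t)}.
\]
So $F\ge c'u/(T-t)$ there. By Lemma \ref{time} and Theorem \ref{C0}, $u$ is comparable to $(T-t)^{1/l}$. Hence $Fu^l\ge c'(T-t)^{1/l}$ at that point. Thus $Z$ is bounded below, and the claim follows.
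\end{proof}

Let $I\subset(-\infty,0)$ be a compact interval. By Lemmas \ref{time} and \ref{lower}, the flows $\Sigma^\ep_s$ satisfy \eqref{hyp} on $I$ for small $\ep$, with $\Gamma$ independent of $\ep$. In case (B) we use here that $\ep\tr b$ on $\Sigma^\ep_s$ equals the unrescaled $\tr b$, which is bounded by Lemma \ref{convex}. Applying Proposition \ref{reg} on a slightly larger interval, we obtain
\begin{equation}\label{all}
c'\le\kappa_i\le C',\qquad|\nabla^mh|\le C'_m\qquad\text{on }\Sigma^\ep_s,\ s\in I,
\end{equation}
uniformly as $\ep\to0$.

\section{Convergence to a hemisphere}
\begin{proposition}\label{limit}
As $\ep\to0$, the flows $\Sigma^\ep_s$ converge smoothly, locally uniformly in $s<0$, to the hemispheres $R(s)\Sp_+$, where $R(s)=((n\alpha+1)|s|)^{\frac1{n\alpha+1}}$.
\end{proposition}
\begin{proof}
By \eqref{all}, every sequence $\ep\to0$ has a subsequence along which the flows converge smoothly up to the boundary. The limit $\Sigma^\infty_s$, $s<0$, is a strictly convex solution with free boundary on the plane $\Pi$. Its Gauss image is $\Sp_+$ by \eqref{gauss}, and $u=\ip X\nu>0$ by Theorem \ref{C0}. Since $0\in\Pi$, the inequality in \eqref{dm} is now an equality. The computation \eqref{key} becomes
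\[
\frac d{ds}\cE(\Omega^\infty_s,0)=\frac{\int f\,dm}{\int dm}-\frac{\int f^{1+1/\alpha}dm}{\int f^{1/\alpha}dm}\le0,
\]
with equality only if $f=F/u$ is constant on $\Sigma_s^\infty$.

The ratios $(T-t_j)/(T-t_{j+1})$ are bounded, by Lemma \ref{time}. So there is $L>1$ such that each interval $[Ls,s]$ contains one of the rescaled times $t_j$ when $\ep$ is small. By Theorem \ref{C0}, $\cE(\Omega^\infty_s,0)$ takes the value $\cE_\infty$ in each of these intervals. Being monotone, it is constant. Thus $K^\alpha=a(s)\ip X\nu$ on $\Sigma^\infty_s$, with $a(s)>0$.

Reflection in $\Pi$ gives a closed strictly convex $C^{2,1}$ solution of this equation, which is smooth by the Schauder estimates. By \cite[Theorem 1]{BCD}, for $\alpha>\frac1{n+2}$ every such solution is a round sphere. Then $\ip X\nu$ is constant, so the centre is the origin. The radius satisfies $R'=-R^{-n\alpha}$, and $R\to0$ as $s\to0$ by Lemma \ref{time}. This determines the limit, so the whole family converges.
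\end{proof}

Taking $s=-\frac1{n\alpha+1}$ in Proposition \ref{limit}, and recalling Theorem \ref{point}, we obtain Theorems \ref{thmA} and \ref{thmB}.

\begin{remark}
In the proof of Theorem \ref{thmA}, the dimension enters only through the identity $\tr b=H/K$ in Lemma \ref{tso}. Beyond the standing assumption $\alpha>\frac1{n+2}$, the condition $\alpha>\frac12$ enters only through the integrability of $|\ip\omega e|^p$, in Theorem \ref{point} and Lemma \ref{band}.
\end{remark}

\end{document}
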